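\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Arbitrary Entries of a Random Orthogonal Matrix]{Normal Approximation of Arbitrary Entries and Linear Functionals of a Random Orthogonal Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an $n\times n$ Haar-invariant orthogonal matrix. By a theorem of Jiang and Ma, a $p\times q$ block of $\sqrt n\,\Gamma$ is close to a matrix of independent normals exactly when $pq=o(n)$. We solve the same problem for every set of entries, and more generally for every orthonormal family of linear functionals. Up to an error smaller than any power of $1/n$, the total variation distance, the Hellinger distance, the quadratic Wasserstein distance and the square root of the Kullback--Leibler distance have the same order as the Euclidean norm of the fourth cumulant tensor, all quantities being truncated at $1$. For a set of entries with indicator matrix $A$, this order is $\min\{1,\|AA'\|_{\rm HS}/n\}$ and there is no error term. Hence any $o(n)$ entries can be approximated by independent normals, a suitable set of any size $o(n^{3/2})$ can be, and no larger set can. In the critical regime we find the exact limits of the total variation, Hellinger and Kullback--Leibler distances when each row and column contributes $o(n)$ entries.
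\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=(\gamma_{ij})$ be uniformly distributed on the orthogonal group $O(n)$, $n\ge2$. Take real $n\times n$ matrices $B_1,\dots,B_k$ with $\tr(B_a'B_b)=\delta_{ab}$, where the prime denotes the transpose, and set
\[
Y=\sqrt n\,\big(\tr(B_1'\Gamma),\dots,\tr(B_k'\Gamma)\big).
\]
This vector has mean zero and identity covariance. We study the distance between its law $\mu$ and the law $\nu$ of a vector $G$ of $k$ independent standard normals. When the $B_a$ are matrix units, $Y$ is a list of $k$ entries of $\sqrt n\,\Gamma$.

Most earlier work concerns the entries of a $p\times q$ block. Diaconis and Freedman \cite{DF} proved that the total variation distance tends to zero if $q=1$ and $p=o(n)$. Following Diaconis, Eaton and Lauritzen \cite{DEL}, Jiang \cite{J} reached $p,q=o(\sqrt n)$. Jiang and Ma \cite{JM}, and independently Stewart \cite{St}, obtained the whole range $pq=o(n)$. The main theorem of \cite{JM} also covers the Hellinger and Kullback--Leibler distances, and shows that none of the three tends to zero if $pq/n\to\sigma\in(0,\infty)$. A finite-$n$ entropy estimate for blocks of unitary matrices is given by Zhao \cite[Appendix E]{Z}. These results rest on the explicit density of a block.

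No such formula is available for general $B_a$. For $k=1$, Meckes \cite{M08} bounded the total variation distance by $O(1/n)$. For general $k$, Chatterjee and Meckes \cite{CM} bounded the $L^1$-Wasserstein distance by $O(k/n)$. A recent account of these results, together with analogues over finite fields, is in Gorodetsky \cite{Go}. They leave two questions.

(1) Which sets of entries, and which families of linear functionals, can be approximated by independent normals in the distances of \cite{JM}?

(2) How large are these distances?

We answer both in terms of one explicit quantity. Table \ref{tab} lists some special cases; its first row is the theorem of Jiang and Ma.

\begin{table}[ht]
\centering
\begin{tabular}{l|l}
selected entries & distance tends to zero if and only if\\ \hline
a $p\times q$ block & $pq=o(n)$\\
the band $|i-j|<b$ & $b=o(n^{1/3})$\\
$b$ in each row and column, no four forming a rectangle & $b=o(n^{1/2})$\\
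the worst choice of $k$ entries & $k=o(n)$\\
the best choice of $k$ entries & $k=o(n^{3/2})$
\end{tabular}
\medskip
\caption{Consequences of Theorem \ref{entries}.}\label{tab}
\end{table}

We first recall the distances. As in \cite{JM},
\[
\|\mu-\nu\|_{\TV}=\int|d\mu-d\nu|,\quad
H^2(\mu,\nu)=\frac12\int\big(\sqrt{d\mu}-\sqrt{d\nu}\big)^2,\quad
\KL(\mu\|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu,
\]
with $\KL=\infty$ if $\mu$ has no density. Further, $W_2^2(\mu,\nu)$ is the minimum of $\E\|Y-G\|^2$ over all couplings. We will use the standard inequalities
\begin{equation}\label{compare}
2H^2\le\|\mu-\nu\|_{\TV}\le2\sqrt2H,\qquad 2H^2\le\KL,\qquad W_2^2\le2\KL .
\end{equation}
The last one is Talagrand's inequality for the normal law; see \cite{BGL}.

Let $\kappa_j$ be the $j$th cumulant tensor of $Y$, and define
\[
\kappa=\Big(\sum_{a,b,c,d}\big(\E Y_aY_bY_cY_d-\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}\big)^2\Big)^{1/2}.
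\]
This is the Euclidean norm of $\kappa_4$. Lemma \ref{four} computes it from the matrices $B_a$. Throughout, $d$ stands for any one of $\|\mu-\nu\|_{\TV}$, $H(\mu,\nu)$, $\KL(\mu\|\nu)^{1/2}$ and $W_2(\mu,\nu)$.

\begin{thm}\label{main}
For each integer $m\ge1$ there are constants $c_m,C_m>0$ such that, for all $n\ge2$, all $1\le k\le n^2$ and all orthonormal $B_1,\dots,B_k$,
\begin{itemize}
\item[(i)] $1\wedge d\le C_m(\kappa+n^{-m})$;
\item[(ii)] $1\wedge d\ge c_m(1\wedge\kappa)-n^{-m}$, and $\|\mu-\nu\|_{\TV}\ge2-C\kappa^{-2}$;
\item[(iii)] $ck^2/n^3-1\le\kappa\le18k/n$.
\end{itemize}
Here $c,C>0$ are absolute constants. In particular, as $n\to\infty$, $d\to0$ if and only if $\kappa\to0$.
\end{thm}

Thus $1\wedge d\le Ck/n$ for every family, which extends the bound of \cite{CM} to total variation and entropy. In the other direction, $\|\mu-\nu\|_{\TV}\to2$ for every family with $k/n^{3/2}\to\infty$. Some additive term is needed in (i), because $Y=\tr\Gamma$ has $\kappa=0$ and is not normal. For entries the additive term disappears.

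\begin{thm}\label{entries}
Let $Y=(\sqrt n\,\gamma_{ij})_{(i,j)\in S}$, where $S\subset\{1,\dots,n\}^2$ has $k\ge1$ elements. Let $A$ be the $n\times n$ indicator matrix of $S$. Let $n_2$ be the number of unordered pairs in $S$ lying in a common row or column, and $n_4$ the number of rectangles $\{i,i'\}\times\{j,j'\}\subset S$ with $i<i'$, $j<j'$. Put
\[
\theta=\frac{\|AA'\|_{\rm HS}}{n}=\frac{\sqrt{k+2n_2+4n_4}}{n}.
\]
Then, with absolute constants $c,C>0$,
\[
c\,(1\wedge\theta)\le1\wedge d\le C\,(1\wedge\theta).
\]
There exist sets $S_n$ of sizes $k_n$ with $d\to0$ if and only if $k_n=o(n^{3/2})$.
\end{thm}

For a $p\times q$ block, $\theta=pq/n$, so Theorem \ref{entries} contains Theorem 1 of \cite{JM} with the optimal rate. For the whole diagonal, the distances are of order $n^{-1/2}$.

Now we turn to the critical regime, where $\kappa$ is of order one. Set
\[
R_1=\sum_aB_aB_a',\qquad R_2=\sum_aB_a'B_a,\qquad\Delta=\max\{\|R_1\|_{\op},\|R_2\|_{\op}\}.
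\]
For a set of entries, $\Delta$ is the largest number of them in one row or column. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{critical}
Suppose $n\to\infty$, $\Delta=o(n)$ and $\kappa^2/24\to v^2$ with $0<v<\infty$. Then
\[
\|\mu-\nu\|_{\TV}\to4\Phi(v/2)-2,\qquad H^2(\mu,\nu)\to1-e^{-v^2/8},\qquad\KL(\mu\|\nu)\to v^2/2 .
\]
For sets of entries with $\Delta=o(n)$, the condition on $\kappa$ is equivalent to $(n_2+n_4)/n^2\to v^2$.
\end{thm}

For blocks with $p,q\to\infty$ and $pq/n\to\sigma$ we get $v=\sigma/2$. This agrees with the log-normal limit of the likelihood ratio found in \cite{J,JM}. The condition on $\Delta$ cannot be dropped: a full row has $v^2=1/2$ and a singular law.

\medskip
\noindent\textbf{Remarks and future questions}

\textbf{A}. The proof starts from the Stein kernel $\tau$ underlying \cite{CM}. We iterate it as Nourdin and Peccati \cite{NP10,NP15} do on Wiener space; see Fathi \cite{Fa} for related higher-order kernels. The derivatives are then removed by Malliavin's integration by parts, which Nourdin and Nualart \cite{NN} used to bound Fisher information in dimension one. Three further facts make this scheme work when $k$ is as large as $n^{3/2}$.
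\begin{enumerate}
\item The fourth cumulant controls all higher cumulants and the iterated kernels (Lemmas \ref{algebra}, \ref{kernels} and \ref{higher}).
\item The matrix $\tau-I$ is small in operator norm, even when its Hilbert--Schmidt norm is large (Lemma \ref{tau}).
\item Smallness in operator norm is enough for integration by parts with constants free of $n$ and $k$ (Lemma \ref{ibp}).
\end{enumerate}

\textbf{B}. If $S$ is viewed as a bipartite graph, then $n_2$ and $n_4$ count paths of length two and cycles of length four. Subgraph counts of this kind also govern the normal approximation of masked Wishart matrices, studied by Brennan, Bresler and Huang \cite{BBH}.

\textbf{C}. Remarks D and E of \cite{JM} ask about other couplings and about the Wasserstein distance. By Theorem \ref{entries}, the best coupling of a block has root mean square error of order $pq/n$ when this ratio is small. The Gram--Schmidt coupling in \cite{JM} needs $pq^2=o(n)$.

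\textbf{D}. We do not determine the critical limits when $\Delta$ is of order $n$. We also leave open whether $n^{-m}$ in Theorem \ref{main} can be replaced by $e^{-cn}$, as Johansson's theorem on the trace \cite{Jo} suggests.

\medskip
The rest of the paper is arranged as follows. Section \ref{s2} proves Theorem \ref{main}. Section \ref{s3} proves Theorems \ref{entries} and \ref{critical}. Section \ref{s4} is an appendix containing an entropy estimate on an exceptional event.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Preliminary Results}\

\noindent\textbf{Notation}. (a) For arrays of any order, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the Euclidean inner product and norm. For a random array, $\|\phi\|_p=(\E\|\phi\|^p)^{1/p}$. We write $\ntr=\frac1n\tr$.

(b) A symmetric tensor $U$ of order $j$ is identified with the polynomial $U(t)=\la U,t^{\otimes j}\ra$. For a homogeneous polynomial $P$, let $[P]$ be the norm of its symmetric tensor. Symmetrization is an orthogonal projection, so $[P]$ is at most the norm of any coefficient array representing $P$. In particular $[P_1P_2]\le[P_1][P_2]$.

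(c) The constants $c,C>0$ may change from line to line. They may depend on fixed parameters such as $m$, degrees, orders of derivatives and the number $K$ below. They never depend on $n$, $k$, the $B_a$, or the dimension of the space in which a function takes values. From Lemma \ref{poly} on, $n$ is assumed to exceed such a constant.

\medskip
For $t\in\R^k$ put $T=\sum_at_aB_a$ and
\[
D(t)=TT'-\frac{\|t\|^2}{n}I=\sum_{a,b}t_at_bD_{ab},\qquad
D_{ab}=\frac{B_aB_b'+B_bB_a'}2-\frac{\delta_{ab}}nI,\qquad s=[\tr D(t)^2].
\]

\begin{lem}\label{four}
We have $\kappa_4(t)=-\frac{6n}{(n-1)(n+2)}\tr D(t)^2$. Hence $5s/n\le\kappa\le6s/n$.
\end{lem}

\begin{proof}
By invariance we may take $T$ diagonal. Recall from \cite[Lemma 2.3]{JM} that $\E\gamma_{11}^4=\frac3{n(n+2)}$ and $\E\gamma_{11}^2\gamma_{22}^2=\frac{n+1}{n(n-1)(n+2)}$. Monomials in the diagonal entries with an odd exponent have mean zero. Thus
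\[
\E\la t,Y\ra^4=\frac{3n\big((n+1)\|t\|^4-2\tr(TT')^2\big)}{(n-1)(n+2)} .
\]
Subtract $3\|t\|^4$ and use $\tr D(t)^2=\tr(TT')^2-\|t\|^4/n$.
\end{proof}

The number $s$ is the norm of a symmetrized tensor. We need to control the corresponding tensors before symmetrization. Let $Q$ be the $k^2\times k^2$ Gram matrix of the $D_{ab}$, and define
\[
\tilde B_a=\begin{pmatrix}0&B_a\\B_a'&0\end{pmatrix},\qquad
N_{abcd}=\tr(\tilde B_a\tilde B_b\tilde B_c\tilde B_d),\qquad
\Psi=\sum_a\tilde B_a\otimes\tilde B_a,
\]
\[
\lambda=(\tr\Psi^4)^{1/4}=\|N\|^{1/2},\qquad\rho=\|R_1\|^2+\|R_2\|^2 .
\]

\begin{lem}\label{algebra}
The following hold.

(a) $\|Q\|_{\op}\le6s$ and $\|Q\|\le\min\{3\sqrt k\,s,\lambda^2\}$.

(b) $\Delta\le\sqrt{6ns}+\sqrt n$.

(c) $2k^2/n\le\rho\le2n\lambda^2$, $\ s\le3k$, and $\lambda^2\le C(s+n)$.

(d) If $s\le n$, then $\|Q\|^{3/2}\le Cns$.
\end{lem}

\begin{proof}
(a) Let $U$ be positive semidefinite and $t\sim N_k(0,U)$. By Jensen's inequality and Wick's formula,
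\begin{equation}\label{wick}
\Big\|\sum_{a,b}U_{ab}D_{ab}\Big\|^2=\|\E D(t)\|^2\le\E\tr D(t)^2\le3s\|U\|^2 .
\end{equation}
Splitting a symmetric $U$ into its positive and negative parts gives $\|Q\|_{\op}\le6s$. For $U=I$ we have $2\tr Q=\E\|D(t)-\E D(t)\|^2\le3ks$. Hence $\|Q\|^2\le\|Q\|_{\op}\tr Q\le9ks^2$.

As a matrix with rows $(a,b)$ and columns $(d,c)$, the array $N$ is the Gram matrix of the products $\tilde B_a\tilde B_b$. Taking the symmetric traceless part of the upper-left block is an orthogonal projection, and it sends $\tilde B_a\tilde B_b$ to $D_{ab}$. So $0\preceq Q\preceq N$, and $\|Q\|\le\lambda^2$.

(b) Fix a unit vector $x\in\R^n$ and let $M$ be the Gram matrix of the vectors $B_a'x$. Then $M_{ab}-\delta_{ab}/n=\la xx',D_{ab}\ra$. By (a), $\|M\|\le\sqrt{6s}+\sqrt k/n\le\sqrt{6s}+1$. Since $M$ has rank at most $n$, we get $x'R_1x=\tr M\le\sqrt n\,\|M\|$. Transposing all the $B_a$ leaves $s$ unchanged, so the same bound holds for $R_2$.

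(c) The first inequality follows from $\tr R_1=\tr R_2=k$. The operator $\Psi$ acts on matrices by $U\mapsto\sum_a\tilde B_aU\tilde B_a$ and sends $I_{2n}$ to $\operatorname{diag}(R_1,R_2)$. This gives the second inequality.

Let $\bar N$ be the symmetrization of $N$. It represents $2\tr(TT')^2$, and $[\|t\|^4]\le k$. Thus
\begin{equation}\label{Nbar}
\big|\tfrac12\|\bar N\|-s\big|\le k/n .
\end{equation}
As $\|\bar N\|\le\lambda^2\le\|\Psi\|^2=4k$, we obtain $s\le3k$.

The array $N$ is invariant under cyclic shifts and reversal of its indices. So $\bar N$ is the average of three rearrangements of $N$, which have equal pairwise inner products. With $N^\times_{abcd}=N_{acbd}$, this gives
\[
3\|\bar N\|^2=\|N\|^2+2\la N,N^\times\ra .
\]
Regard both arrays as matrices as in (a). Then $N\succeq0$ and $\tr N=\rho$. Moreover,
\begin{equation}\label{cross}
\|N^\times\|_{\op}\le4 .
\end{equation}
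Indeed, $\sum u_{ab}w_{dc}N_{acbd}$ is the inner product of $\sum u_{ab}\tilde B_a\otimes\tilde B_b$ with a rearrangement of the entries of $\sum w_{dc}\tilde B_c\otimes\tilde B_d$, and these arrays have norms $2\|u\|$ and $2\|w\|$. Therefore $|\la N,N^\times\ra|\le4\rho$, and by \eqref{Nbar},
\begin{equation}\label{lam}
\lambda^4\le12(s+k/n)^2+8\rho .
\end{equation}
Using $k\le n^2$ and $\rho\le2n\lambda^2$, we conclude that $\lambda^2\le C(s+n)$.

(d) If $k\le4n$, then (a) and (c) give $\|Q\|^{3/2}\le3\sqrt k\,s\lambda\le Cns$. Suppose $k>4n$. For standard normal $t$,
\[
\E\tr D(t)^2=\rho+\sum_{a,b}\tr(B_aB_b'B_aB_b')-\frac{k(k+2)}n .
\]
The middle sum is the inner product of $\sum_aB_a\otimes B_a$ with a rearrangement of itself, so it is at least $-k$. Since $k+2k/n\le k^2/(2n)$, we get from \eqref{wick} and (c) that
\[
3ks\ge\rho-\frac{3k^2}{2n}\ge\frac\rho4 .
\]
Hence $\rho\le12ks$ and $k/n\le6s$. Also $k\le n\lambda$ by (c). Now \eqref{lam} yields $\lambda^4\le C(s^2+n\lambda s)$. It follows that $\|Q\|^{3/2}\le\lambda^3\le C(s^{3/2}+ns)\le Cns$.
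\end{proof}

We next set up the calculus on $O(n)$. For $\alpha=(i,j)$ with $i<j$, let
\[
X_\alpha=\frac{e_ie_j'-e_je_i'}{\sqrt{n-1}},\qquad
\partial_\alpha\phi(\Gamma)=\frac d{du}\phi(\Gamma e^{-uX_\alpha})\Big|_{u=0}.
\]
Write $\partial\phi=(\partial_\alpha\phi)_\alpha$, and let $\partial^j\phi$ be the array of all $j$-fold derivatives. The symbol $\nabla$ is reserved for derivatives on $\R^k$. The adjoint of $\partial$ is $\partial^*V=-\sum_\alpha\partial_\alpha V_\alpha$. The operator $L=\partial^*\partial$ is the Casimir operator, so it commutes with each $\partial_\alpha$. Direct calculation gives $\sum_\alpha X_\alpha^2=-I$ and
\begin{equation}\label{magic}
\sum_\alpha X_\alpha UX_\alpha=\frac{U'-(\tr U)I}{n-1},\qquad
\sum_\alpha\tr(X_\alpha U)\tr(X_\alpha V)=\frac{\tr(U'V)-\tr(UV)}{n-1}.
\end{equation}
Put $Z_a=\Gamma'B_a$, and $Z_u=\sum_au_aZ_a$ for $u\in\R^k$. Then $Y_a=\sqrt n\tr Z_a$, $\partial_\alpha Z_a=X_\alpha Z_a$ and $LY=Y$. Define matrices $J$ and $\tau$ by $J_{\alpha a}=\partial_\alpha Y_a$ and $\tau=J'J$. Then
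\begin{equation}\label{taudef}
\tau_{ab}=\frac n{n-1}\big(\delta_{ab}-\tr(Z_aZ_b)\big),\qquad\E\tau=I,\qquad0\preceq\tau\preceq4I .
\end{equation}

On each of the two components of $O(n)$, the normalized Haar measure satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(\phi^2)\le C\,\E\|\partial\phi\|^2$ with an absolute constant; see \cite[Chapter 5]{M19}. We use three standard consequences \cite{BGL}, each valid on a component. They are the Poincar\'e inequality, the hypercontractivity of $e^{-uL}$, and the bound $P(\phi\ge\E\phi+u)\le e^{-cnu^2}$ for functions that are $1$-Lipschitz in the Hilbert--Schmidt norm.

\begin{lem}\label{poly}
Let $\mathcal P_r$ be the space of polynomials of degree at most $r<n$ in the entries of $\Gamma$, with values in a Euclidean space. Then $L$ preserves $\mathcal P_r$, its kernel there consists of the constants, and its other eigenvalues lie in $[c,r^2]$. For $\phi\in\mathcal P_r$,
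\[
\|\phi-\E\phi\|_2\le C\|\partial\phi\|_2,\qquad\|\partial^j\phi\|_4\le C\|\phi\|_2\quad(j\ge0).
\]
\end{lem}

\begin{proof}
A monomial of degree less than $n$ misses some row. Changing the sign of that row shows that the monomial has the same mean on both components. The Poincar\'e inequality therefore holds on $\mathcal P_r$, and it gives the kernel and the lower bound $c$.

Next, $L(\Gamma')^{\otimes j}=\big(\sum_\alpha M_\alpha'M_\alpha\big)(\Gamma')^{\otimes j}$, where $M_\alpha$ is the sum of $j$ copies of $X_\alpha$, one acting on each factor. By the Cauchy--Schwarz inequality, $\sum_\alpha M_\alpha'M_\alpha\preceq j^2I$. This gives the upper bound $r^2$, and hence $\|\partial\phi\|_2\le r\|\phi\|_2$. Hypercontractivity applied to $\phi=e^{-uL}(e^{uL}\phi)$ gives $\|\phi\|_4\le C\|\phi\|_2$. Finally, $\partial^j\phi$ is again a polynomial of degree at most $r$.
\end{proof}

The Hermite tensors are defined by $e^{\la t,y\ra-\|t\|^2/2}=\sum_j\la\He_j(y),t^{\otimes j}\ra/j!$. Since $Y$ is symmetric with identity covariance, $\E\,\He_j(Y)=0$ for $j=1,2,3$, and $\E\,\He_4(Y)=\kappa_4$.

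\begin{lem}\label{hermite}
For $1\le j\le4$ and any tensor $U$ of order $j$, $\operatorname{Var}\la U,\He_j(Y)\ra\le C\|U\|^2$. In particular, a quadratic form in the entries of $\Gamma$ with coefficient array $U$ has variance at most $C\|U\|^2/n^2$.
\end{lem}

\begin{proof}
We may take $U$ symmetric. By Lemma \ref{poly} and \eqref{taudef}, the variance is at most $C\sum_a\E\la U_a,\He_{j-1}(Y)\ra^2$, where $U_a$ is obtained from $U$ by fixing one index. The variables in this sum are centered for $2\le j\le4$, so induction on $j$ applies. For the last statement take $j=2$ and let the $B_a$ be all the matrix units.
\end{proof}

Let $L^{-1}$ be zero on constants and the inverse of $L$ on centered polynomials. Following \cite{NP10}, define random tensors of order $j$ by
\[
\Theta_1=Y,\qquad\Theta_{j+1}=\sum_\alpha\partial_\alpha L^{-1}\Theta_j\otimes\partial_\alpha Y .
\]
Thus $\Theta_j\in\mathcal P_j$ and $\Theta_2=\tau$. Let $\chi:O(n)\to\R$ and $g:\R^k\to\R^k$ be smooth. We regard $\nabla^{j-1}g$ as a tensor of order $j$ whose first index is the component of $g$. Integration by parts in $\Theta_j-\E\Theta_j=LL^{-1}\Theta_j$ gives
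\[
\E\la\chi\Theta_j,\nabla^{j-1}g(Y)\ra=\E\la\chi\,\E\Theta_j+\varepsilon_j,\nabla^{j-1}g(Y)\ra+\E\la\chi\Theta_{j+1},\nabla^jg(Y)\ra,
\]
where $\varepsilon_j=\sum_\alpha\partial_\alpha\chi\,\partial_\alpha L^{-1}\Theta_j$. Summing over $j<r$, we obtain
\begin{equation}\label{iterate}
\E\,\chi\la Y,g(Y)\ra=\sum_{j=1}^{r-1}\E\la\chi\,\E\Theta_j+\varepsilon_j,\nabla^{j-1}g(Y)\ra+\E\la\chi\Theta_r,\nabla^{r-1}g(Y)\ra .
\end{equation}

A \emph{diagram} of order $j$ is a random tensor whose $(a_1,\dots,a_j)$ entry is a fixed product of normalized traces of nonempty words. The words together use each of $Z_{a_1},\dots,Z_{a_j}$ exactly once, possibly transposed. An example is $\ntr(Z_{a_1}Z_{a_3}')\ntr(Z_{a_2})$. The number of diagrams depends only on $j$.

\begin{lem}\label{kernels}
Fix $j\ge1$.

(a) The symmetrization of $\E\Theta_j$ in its last $j-1$ indices is $\kappa_j/(j-1)!$.

(b) Each of $\Theta_j$, $L^{-1}\Theta_j$ and $\E\Theta_j$ is $n^{2-j/2}$ times a linear combination of diagrams of order $j$. The coefficients are bounded by $C$ and do not depend on the $B_a$.

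(c) If $j\ge4$, then $\|\Theta_j\|\le Cn(\lambda/n)^{j/2}$ everywhere on $O(n)$.
\end{lem}

\begin{proof}
(a) In \eqref{iterate} take $\chi=1$, $r>j$ and $g(y)=ue^{\la t,y\ra}$. Divide by $\E e^{\la t,Y\ra}$. The left side becomes the derivative of $\log\E e^{\la t,Y\ra}$ in the direction $u$, and the last term is $O(\|t\|^{r-1})$ as $t\to0$. Now compare the terms of degree $j-1$ in $t$.

(b) By multilinearity it is enough to treat the family of all matrix units. The claim for $\Theta_1$ holds because $Y_a=n^{3/2}\ntr Z_a$. Each derivative $\partial_\alpha$ inserts $\pm X_\alpha$ next to a letter, and \eqref{magic} reads
\[
\sum_\alpha\ntr(X_\alpha UX_\alpha V)=\frac{\ntr(U'V)-n\ntr U\,\ntr V}{n-1},\qquad
\sum_\alpha\ntr(X_\alpha U)\ntr(X_\alpha V)=\frac{\ntr(U'V)-\ntr(UV)}{n(n-1)} .
\]
So $L$ sends a diagram to a combination of diagrams with bounded coefficients. On the span of the diagrams of order $j$, the operator $L$ has a bounded number of nonzero eigenvalues $\ell_i$, all in $[c,j^2]$. Put $P(x)=\prod_i(1-x/\ell_i)$ and $\tilde P(x)=(1-P(x))^2/x$. These polynomials have bounded degrees and coefficients, and on the span we have $\E=P(L)$ and $L^{-1}=\tilde P(L)$. Hence the claim for $\Theta_j$ implies the claims for $\E\Theta_j$ and $L^{-1}\Theta_j$. By the second displayed formula, passing to $\Theta_{j+1}$ introduces a factor of order $n^{3/2}n^{-2}=n^{-1/2}$. This completes the induction.

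(c) Put $\Xi=\sum_aZ_a\otimes Z_a$. Its $n^2$ singular values $\sigma_i$ are those of $\sum_aB_a\otimes B_a$, a submatrix of $\Psi$. Thus $\sum_i\sigma_i^4\le\lambda^4$. Consider the normalized trace of a word of length $\ell$. The sum of its squares over all indices is $n^{-2}$ times the trace of the same word in $\Xi$ and $\Xi'$. By H\"older's inequality, this is at most
\[
n^{-2}\sum_i\sigma_i^\ell\le\lambda^\ell n^{-(\ell\wedge4)/2}.
\]
If the word lengths $\ell_i$ in a diagram add up to $j\ge4$, then $\sum_i(\ell_i\wedge4)\ge4$. So the diagram has norm at most $\lambda^{j/2}/n$, and (b) finishes the proof.
\end{proof}

\begin{lem}\label{higher}
If $\kappa\le1$, then $\|\kappa_j\|\le C\kappa$ for each fixed $j\ge3$.
\end{lem}

\begin{proof}
Odd cumulants vanish, so let $j$ be even. For an arbitrary matrix $T$, consider the $j$th cumulant of $\sqrt n\tr(T'\Gamma)$. If $T$ is diagonal, apply Lemma \ref{kernels}(a), (b) and evaluate the formula for the constant $\E\Theta_j$ at $\Gamma=I$. The cumulant is then $n^{2-j/2}$ times a polynomial with bounded coefficients in $\ntr T,\dots,\ntr T^j$. It is even in each diagonal entry of $T$. Expansions in power sums are unique in degree $j\le n$, so only even powers occur. By the singular value decomposition, the same formula holds for all $T$ with $\ntr(TT')^\ell$ in place of $\ntr T^{2\ell}$.

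Substitute $TT'=D+\|T\|^2I/n$, where $\tr D=0$. The cumulant becomes a combination, with bounded coefficients, of the terms
\begin{equation}\label{term}
n^2\Big(\frac{\|T\|^2}{n^2}\Big)^{\ell_0}\prod_{i=1}^u\frac{\tr D^{\ell_i}}{n^{1+\ell_i}},\qquad\ell_1,\dots,\ell_u\ge2,\quad\ell_0+\dots+\ell_u=j/2 .
\end{equation}
For large $n$, the first $j$ moments of $\tr\Gamma$ are those of a standard normal \cite{DS}. Taking $T=I$ shows that the term with $u=0$ has coefficient zero.

Now let $T=\sum t_aB_a$ and $M=\sum_{a,b}D_{ab}\otimes D_{ab}$. The matrix $M$ is symmetric and $\tr M^2=\|Q\|^2$. For $\ell\ge2$,
\[
[\tr D(t)^\ell]^2\le\sum\big(\tr(D_{a_1b_1}\cdots D_{a_\ell b_\ell})\big)^2=\tr M^\ell\le\|Q\|^\ell .
\]
By Lemma \ref{algebra}, $\|Q\|\le Cn$ and $\|Q\|^{3/2}\le Cns$. Hence $[\tr D(t)^\ell]\le Cs\,n^{\ell-2}$ for $\ell\ge3$, and the same bound is trivial for $\ell=2$. Also $[\|t\|^2]=\sqrt k\le n^2$. So each term \eqref{term} with $u\ge1$ has norm at most $Cn^2(s/n^3)^u\le C\kappa$.
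\end{proof}

To remove the derivatives of $g$ from \eqref{iterate}, we have to invert $\tau$.

\begin{lem}\label{tau}
Fix $K\ge1$ and suppose $\kappa\le K$. Then
\[
\E\|\tau-I\|_{\op}^{10}\le C\big(n^{-1}+(\Delta/n)^3\big).
\]
There is $\delta_K>0$ such that, if also $\Delta\le\delta_Kn$, then $P(\|\tau-I\|_{\op}\ge1/4)\le e^{-cn}$.
\end{lem}

\begin{proof}
We begin with the symmetrization argument of Huang and Tropp \cite{HT}. Let $F$ be $\tau$ minus an independent copy, and put $V=\sum_\alpha(\partial_\alpha\tau)^2$. Then $\E F^5=0$. In an eigenbasis of $F$ with eigenvalues $f_a$,
\[
\big(\partial_\alpha(F^5)\big)_{ab}^2\le25(f_a^8+f_b^8)(\partial_\alpha F)_{ab}^2 .
\]
The Poincar\'e inequality of Lemma \ref{poly}, applied in each of the two copies, gives $\E\tr F^{10}\le C\,\E\tr(F^8V)$. By the inequalities of Jensen and H\"older,
\begin{equation}\label{khin}
\E\tr(\tau-I)^{10}\le\E\tr F^{10}\le C\,\E\tr V^5 .
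\end{equation}
From \eqref{magic} and \eqref{taudef},
\[
u'Vu\le\frac Cn\sum_b\big(\|Z_uZ_b\|^2+\|Z_bZ_u\|^2\big)=C\,u'V_0u,
\]
where
\[
(V_0)_{ab}=\frac1n\Big(\tr(B_a\Gamma'R_1\Gamma B_b')+\tr(B_a'\Gamma R_2\Gamma'B_b)\Big).
\]
We have $0\preceq V_0\preceq(2\Delta/n)I$ and $\E V_0=(2k/n^2)I$. Note that $\sum_{a,b}\|B_b'B_a\|^2=\|R_1\|^2$ and $\sum_{a,b}\|B_bB_a'\|^2=\|R_2\|^2$. So Lemma \ref{hermite} gives $\E\|V_0-\E V_0\|^2\le C\rho^2/n^4$. By Lemma \ref{algebra}(c), $\rho\le Cn^2$ and $k\le Cn^{3/2}$. Consequently,
\[
\E\tr V^5\le C\,\E\tr V_0^5\le Ck\Big(\frac k{n^2}\Big)^5+C\Big(\frac\Delta n\Big)^3\E\|V_0-\E V_0\|^2\le\frac Cn+C\Big(\frac\Delta n\Big)^3 .
\]
With \eqref{khin}, this proves the first assertion.

If $\delta_K$ is small and $n$ is large, then $\E\|\tau-I\|_{\op}\le1/16$, so the mean on each component is at most $1/8$. By \eqref{taudef}, $\|\tau-I\|_{\op}$ is a $4$-Lipschitz function of $\Gamma$. Concentration on each component gives the second assertion.
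\end{proof}

Define
\[
\Omega=\{\|\tau-I\|_{\op}<1/2\},\qquad
\|\phi\|_{(r)}^2=\E\la\phi,(1+L)^r\phi\ra=\sum_{j=0}^r\binom rj\|\partial^j\phi\|_2^2 .
\]
Let $\mathcal H$ be a Euclidean space. For a smooth $w:O(n)\to\mathcal H\otimes\R^k$ with support in $\Omega$, set
\[
\cD w=\partial^*(J\tau^{-1}w),
\]
where $J\tau^{-1}$ acts on the last index. The function $\cD w$ takes values in $\mathcal H$ and is again supported in $\Omega$. The point of the next lemma is that its constant is free of all dimensions.

\begin{lem}\label{ibp}
For smooth $g:\R^k\to\mathcal H$ and each fixed $r\ge0$,
\[
\E\la w,\nabla g(Y)\ra=\E\la\cD w,g(Y)\ra,\qquad\|\cD w\|_{(r)}\le C\|w\|_{(r+1)} .
\]
\end{lem}

\begin{proof}
The identity follows from $\partial(g(Y))=J\nabla g(Y)$ and $J'J=\tau$.

We claim that, for every constant vector $u\in\R^k$ and fixed $j\ge0$,
\begin{equation}\label{tame}
\|\partial^j(Ju)\|+\|\partial^j(\tau u)\|\le C\|u\|\qquad\text{everywhere on }O(n).
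\end{equation}
We use the identities
\begin{equation}\label{iso}
\sum_\alpha\|X_\alpha U\|^2=\sum_\alpha\|UX_\alpha\|^2=\|U\|^2 .
\end{equation}
They give $\|\partial^jZ_u\|=\|u\|$. The vector $Ju$ is the image of $Z_u$ under the fixed linear map $U\mapsto(\sqrt n\tr(X_\alpha U))_\alpha$, whose norm is at most $2$ by \eqref{magic}. This handles $J$. Next, $\partial_{\alpha_1}\cdots\partial_{\alpha_j}\tr(Z_aZ_u)$ is a sum of $2^j$ terms $\tr(Z_aM_1Z_uM_2)$, where the products $M_1,M_2$ together contain each of $X_{\alpha_1},\dots,X_{\alpha_j}$ once. The $Z_a$ are orthonormal. By Bessel's inequality, the sum over $a$ of the squares of one such term is at most $\|M_1Z_uM_2\|^2$. By \eqref{iso}, the sum of this over $\alpha_1,\dots,\alpha_j$ is $\|u\|^2$. So \eqref{tame} holds. It extends to $u\in\mathcal H\otimes\R^k$ by summing over a basis of $\mathcal H$.

Put $\tilde w=\tau^{-1}w$. Apply the Leibniz rule to $w=\tau\tilde w$, and use \eqref{tame} and the bound $\|\tau^{-1}\|_{\op}\le2$ on $\Omega$. We get, pointwise,
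\[
\|\partial^j\tilde w\|\le2\|\partial^jw\|+C\sum_{i<j}\|\partial^i\tilde w\| .
\]
Induction on $j$ and one more use of the Leibniz rule yield $\|J\tilde w\|_{(r+1)}\le C\|w\|_{(r+1)}$. Finally, $\partial(1+L)^{-1/2}$ is a contraction in $L^2$, hence so is its adjoint. Since $L$ commutes with $\partial^*$, it follows that $\|\partial^*V\|_{(r)}\le\|V\|_{(r+1)}$ for every smooth $V$.
\end{proof}

In the rest of this subsection we assume
\begin{equation}\label{regular}
\kappa\le K\qquad\text{and}\qquad\Delta\le\delta_Kn .
\end{equation}
Fix a smooth $\eta:\R\to[0,1]$ that equals $1$ on $(-\infty,1/4]$, vanishes on $[1/2,\infty)$, and satisfies $|\eta^{(j)}|\le C\sqrt\eta$ for each fixed $j$. The usual construction from $e^{-1/x}$ has these properties. From now on
\[
\chi=\eta\big(\tr(2\tau-2I)^{2n}\big),\qquad\Omega_0=\{\|\tau-I\|_{\op}<1/4\}.
\]
The support of $\chi$ lies in $\Omega$. On $\Omega$ all powers of $2\tau-2I$ are contractions, so each derivative of the trace inside $\eta$ is bounded by a power of $n$. Together with Lemma \ref{tau}, this gives
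\begin{equation}\label{cut}
\chi=1\text{ on }\Omega_0,\qquad P(\Omega_0^c)\le e^{-cn},\qquad\|\partial^j\chi\|\le n^C\sqrt\chi .
\end{equation}
In particular $\|\partial^j\chi\|_4\le Ce^{-cn}$ for $j\ge1$. By the Leibniz rule, H\"older's inequality and Lemma \ref{poly},
\begin{equation}\label{cutpoly}
\|\chi\phi\|_{(r)}\le C\|\phi\|_2\qquad\text{for polynomials $\phi$ of bounded degree.}
\end{equation}
Let $\mu_1$ be the law of $Y$ under the probability measure with density $\chi/\E\chi$. Then $\|\mu-\mu_1\|_{\TV}\le2e^{-cn}$. The discarded part also carries very little entropy.

\begin{lem}\label{bad}
Under \eqref{regular}, $\KL(\mu\|\nu)\le\KL(\mu_1\|\nu)+Ce^{-cn}$.
\end{lem}

The proof is deferred to Section \ref{s4}. We can now describe the logarithmic gradient of $d\mu_1/d\nu$.

\begin{prop}\label{score}
Assume \eqref{regular} and fix $r\ge5$. There are a random vector $W$ and a function $\xi:\R^k\to\R^k$ with the following properties.

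(a) $\|W-\frac16\cD^3(\chi\kappa_4)\|_2\le C\sum_{4<j<r}\|\kappa_j\|+Cn^{1-r/4}$.

(b) $\int(\la y,g\ra-\dv g)\,d\mu_1=\int\la\xi,g\ra\,d\mu_1$ for every smooth $g:\R^k\to\R^k$. The density $f=d\mu_1/d\nu$ exists and satisfies $\nabla f=\xi f$ weakly.

(c) If $\phi:\R^k\to\R^k$ satisfies $\|\phi(Y)\|\le n^C$, then
\[
\int\|\xi-\phi\|^2d\mu_1\le2\|W-\chi\phi(Y)\|_2^2+Ce^{-cn}.
\]
\end{prop}

\begin{proof}
Define
\[
W=\sum_{j=4}^{r-1}\frac{\cD^{j-1}(\chi\kappa_j)}{(j-1)!}+\cD^{r-1}(\chi\Theta_r)+\sum_{j=1}^{r-1}\cD^{j-1}\varepsilon_j .
\]
Recall that $\kappa_1=0$, $\kappa_2=I$ and $\kappa_3=0$. By Lemmas \ref{kernels}(a) and \ref{ibp}, the identity \eqref{iterate} becomes
\begin{equation}\label{stein}
\E\,\chi\big(\la Y,g(Y)\ra-\dv g(Y)\big)=\E\la W,g(Y)\ra .
\end{equation}
By Lemma \ref{kernels}(b), the tensors $\kappa_j$, $\Theta_j$, $L^{-1}\Theta_j$ and their derivatives are bounded by powers of $n$. The same is true on $\Omega$ for the coefficients of $\cD$ and their derivatives. So \eqref{cut} gives $\|\varepsilon_j\|_{(j-1)}\le Ce^{-cn}$ and $\|W\|\le n^C\sqrt\chi$. Lemmas \ref{algebra}(c) and \ref{kernels}(c) give $\|\Theta_r\|\le Cn^{1-r/4}$. Now (a) follows from Lemma \ref{ibp} and \eqref{cutpoly}.

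The map $\Gamma\mapsto Y$ is a submersion on $\Omega$, so $\mu_1$ has a density. Put $\xi(Y)=\E(W|Y)/\E(\chi|Y)$, with $0/0=0$. Then (b) is a restatement of \eqref{stein}. By the conditional Cauchy--Schwarz inequality,
\[
\int\|\xi-\phi\|^2d\mu_1\le\frac1{\E\chi}\,\E\,\frac{\|W-\chi\phi(Y)\|^2}{\chi}.
\]
On $\Omega_0$ we have $\chi=1$, and on $\Omega_0^c$ the last fraction is at most $n^C$. This proves (c).
\end{proof}

\subsection{The Proof of Theorem \ref{main}}
Part (iii) follows from Lemmas \ref{four} and \ref{algebra}(c), since $s\le3k$ and $k^2\le n^2\lambda^2\le Cn^3(1+\kappa)$. For bounded $n$, parts (i) and (ii) hold after adjusting the constants. So we take $n$ large.

\begin{proof}[Proof of (i)]
By Lemma \ref{algebra}(b), there is $c_0\in(0,1)$ such that $\kappa\le c_0$ implies \eqref{regular} with $K=1$. If $\kappa>c_0$ there is nothing to prove. Otherwise apply Proposition \ref{score} with $r=4m+4$. Lemma \ref{ibp} and \eqref{cutpoly} give $\|\cD^3(\chi\kappa_4)\|_2\le C\kappa$. With Lemma \ref{higher}, we obtain $\|W\|_2\le C(\kappa+n^{-m})$. The Gaussian logarithmic Sobolev inequality and Proposition \ref{score}(b), (c) give
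\begin{equation}\label{lsi}
\KL(\mu_1\|\nu)\le\frac12\int\|\xi\|^2d\mu_1\le\|W\|_2^2+Ce^{-cn}.
\end{equation}
By Lemma \ref{bad}, $\KL(\mu\|\nu)\le C(\kappa+n^{-m})^2$. The other three distances are bounded through \eqref{compare}.
\end{proof}

\begin{proof}[Proof of (ii)]
Assume $\kappa>0$ and let $h(y)=\la\kappa_4,\He_4(y)\ra/\kappa$. By Lemma \ref{hermite},
\[
\E h(G)=0,\qquad\E h(G)^2=24,\qquad\E h(Y)=\kappa,\qquad\operatorname{Var}h(Y)\le C .
\]
Chebyshev's inequality for the event $\{h>\kappa/2\}$ gives $\|\mu-\nu\|_{\TV}\ge2-C\kappa^{-2}$.

\emph{The Hellinger and Kullback--Leibler distances.} For any function $\phi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int|\phi|\,|d\mu-d\nu|\le2H\Big(\int\phi^2\,d(\mu+\nu)\Big)^{1/2}.
\end{equation}
With $\phi=h$ we get $\kappa\le C(1+\kappa)H$. Hence $H\ge c(1\wedge\kappa)$, and \eqref{compare} gives the same bound for $\KL^{1/2}$.

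\emph{The total variation distance.} If $\kappa\ge1$, use $\|\mu-\nu\|_{\TV}\ge2H^2$. If $\kappa\le n^{-m}$, the claim is trivial. In the remaining case, $H\le C\kappa$ by (i), and $\int h^4\,d(\mu+\nu)\le C$ by Lemma \ref{poly} and Gaussian hypercontractivity. Apply \eqref{cs} to $\phi=h1_{\{|h|>M\}}$ to get
\[
\kappa\le M\|\mu-\nu\|_{\TV}+C\kappa/M .
\]
The choice $M=2C$ gives the claim.

\emph{The Wasserstein distance.} Take an optimal coupling of $Y$ and $G$. On the event $\{\|Y-G\|\le1\}$, Taylor's formula gives
\[
|h(Y)-h(G)|\le\|Y-G\|\sum_{j=1}^4\|\nabla^jh(G)\|,
\]
and $\E\|\nabla^jh(G)\|^2\le C$. The complementary event has probability at most $W_2^2$. The Cauchy--Schwarz inequality on each of the two events yields $\kappa\le C(1+\kappa)W_2$.
\end{proof}

\section{Proofs of Theorems \ref{entries} and \ref{critical}}\label{s3}

\subsection{Auxiliary Results}
In this subsection the hypotheses of Theorem \ref{critical} are in force. Then \eqref{regular} holds for some $K$ and all large $n$. Put
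\[
\Lambda(y)=\tfrac1{24}\la\kappa_4,\He_4(y)\ra .
\]
We will show that $\Lambda$ plays the role of the log-likelihood ratio, up to an additive constant.

\begin{lem}\label{gradient}
$\int\|\xi-\nabla\Lambda\|^2d\mu_1\to0$, and $\KL(\mu_1\|\nu)$ is bounded.
\end{lem}

\begin{proof}
Take $r=5$ in Proposition \ref{score}. Then $\|W\|_2\le C$, and the second assertion follows as in \eqref{lsi}.

For $0\le i\le3$, let $w_i$ be the contraction of $\kappa_4$ with $\He_i(Y)$ in $i$ indices. Thus $w_0=\kappa_4$ and $w_3=6\nabla\Lambda(Y)$. By Lemmas \ref{poly} and \ref{hermite}, $\|w_i\|_4\le C$. In view of Proposition \ref{score}(a), (c), it is enough to show that $\|\cD^3(\chi w_0)-\chi w_3\|_2\to0$. By Lemma \ref{ibp}, this follows from
\begin{equation}\label{step}
\|\cD(\chi w_i)-\chi w_{i+1}\|_{(2)}\to0,\qquad i=0,1,2 .
\end{equation}
The identity $LY=Y$ and the recursion for Hermite tensors give $\partial^*(Jw_i)=w_{i+1}-z_i$. Here
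\[
z_0=0,\qquad(z_1)_{ab}=\sum_{c,d}(\kappa_4)_{abcd}(\tau-I)_{cd},\qquad z_2=2z_1Y .
\]
Writing $w_i=\tau w_i+(I-\tau)w_i$, we obtain
\[
\cD(\chi w_i)-\chi w_{i+1}=\cD\big(\chi(I-\tau)w_i\big)-\chi z_i-\sum_\alpha\partial_\alpha\chi\,(Jw_i)_\alpha .
\]
The last term has exponentially small $\|\cdot\|_{(2)}$ norm by \eqref{cut}. Lemma \ref{tau} and H\"older's inequality give $\|(I-\tau)w_i\|_2\to0$.

For a fixed matrix $U$, the sum $\sum U_{cd}\tr(Z_cZ_d)$ is a quadratic form in $\Gamma$ whose coefficient array has norm $\|U\|$. So $\|z_1\|_2\le C/n$ by Lemma \ref{hermite}. Then $\|z_2\|_2\le2\|z_1\|_4\|Y\|_4\le C\sqrt k/n\to0$, because $k\le Cn^{3/2}$. Now \eqref{step} follows from \eqref{cutpoly} and Lemma \ref{ibp}.
\end{proof}

\begin{lem}\label{clt}
The law of $\Lambda$ converges weakly to $N(0,v^2)$ under $\nu$, and to $N(v^2,v^2)$ under $\mu_1$.
\end{lem}

\begin{proof}
We first bound the operator norms of the matrices obtained by splitting the indices of $N$ into two nonempty groups. Recall that the $\tilde B_a/\sqrt2$ are orthonormal and that $\|\sum_a\tilde B_a^2\|_{\op}=\Delta$. By Bessel's inequality, for every matrix $U$,
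\[
\sum_{a,b}\la U,\tilde B_a\tilde B_b\ra^2\le2\sum_a\|\tilde B_aU\|^2\le2\Delta\|U\|^2 .
\]
So a splitting into two cyclically adjacent pairs has norm at most $2\Delta$. The other splitting into pairs is covered by \eqref{cross}. With $\tilde B_u=\sum_au_a\tilde B_a$, the same inequality gives
\[
\sum_{b,c,d}\big(\tr(\tilde B_u\tilde B_b\tilde B_c\tilde B_d)\big)^2\le2\Delta\sum_b\|\tilde B_u\tilde B_b\|^2\le4\Delta^2\|u\|^2,
\]
which covers the splittings into one and three indices.

By Lemma \ref{four} and the bound $[\|t\|^4/n]\le k/n\le\Delta$, every such matrix $M$ formed from $\kappa_4$ has $\|M\|_{\op}\le C(\Delta+1)/n\to0$. Hence $\|MM'\|\le\kappa\|M\|_{\op}\to0$; that is, all nontrivial contractions of $\kappa_4$ with itself tend to zero. The variable $\Lambda(G)$ lies in the fourth Wiener chaos and has variance $\kappa^2/24\to v^2$. In this situation the fourth moment theorem \cite[Theorem 5.2.7]{NPbook} states that $\Lambda(G)$ converges weakly to $N(0,v^2)$ and that $\|\nabla\Lambda(G)\|^2\to4v^2$ in $L^2$.

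Since $\KL(\mu_1\|\nu)$ is bounded, $\nu(E_n)\to0$ implies $\mu_1(E_n)\to0$ for any events $E_n$. Also $\int\|\nabla\Lambda\|^4d\mu_1\le C$. Thus $\|\nabla\Lambda\|^2\to4v^2$ in $L^1(\mu_1)$. For $\phi\in C_c^\infty(\R)$, the field $g=\phi(\Lambda)\nabla\Lambda$ satisfies
\[
\la y,g\ra-\dv g=4\Lambda\phi(\Lambda)-\phi'(\Lambda)\|\nabla\Lambda\|^2 .
\]
Proposition \ref{score}(b) and Lemma \ref{gradient} therefore give
\[
\int\big((\Lambda-v^2)\phi(\Lambda)-v^2\phi'(\Lambda)\big)\,d\mu_1\to0 .
\]
The laws of $\Lambda$ under $\mu_1$ are tight by Lemma \ref{hermite}. Every limit point satisfies Stein's identity for $N(v^2,v^2)$, and so equals this law.
\end{proof}

\subsection{The Proofs of Theorems \ref{entries} and \ref{critical}}

\begin{proof}[Proof of Theorem \ref{entries}]
Index the coordinates of $t$ by the elements of $S$. Then
\[
\tr(TT')^2=\sum_at_a^4+2\sum t_a^2t_b^2+4\sum t_at_bt_ct_d,
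\]
where the second sum runs over the $n_2$ pairs and the third over the $n_4$ rectangles. Taking all $t_a=1$ gives the formula for $\theta$. For distinct indices, $[t_a^4]^2=1$, $[t_a^2t_b^2]^2=1/6$ and $[t_at_bt_ct_d]^2=1/24$. Different monomials are orthogonal. Hence
\begin{equation}\label{sexact}
s^2=\Big(1-\frac1n\Big)^2\Big(k+\frac23n_2\Big)+\frac23n_4+\frac2{3n^2}\Big(\binom k2-n_2\Big).
\end{equation}
The last term lies between $0$ and $k/3$. By Lemma \ref{four}, $c\theta\le\kappa\le C\theta$. Since $\theta\ge1/n$, Theorem \ref{main} with $m=2$ gives the two-sided bound for all large $n$. Only finitely many pairs $(n,S)$ remain, and for each of them $d>0$ because $Y$ is bounded.

Next, $\|AA'\|\ge\|A\|_{\op}^2\ge(k/n)^2$. So $d\to0$ forces $k=o(n^{3/2})$. Conversely, a uniformly random set of $k$ positions has $\E n_2\le k^2/n$ and $\E n_4\le k^4/n^4$. Thus $\E\theta^2\to0$ if $k=o(n^{3/2})$, and some choice of sets has $\theta\to0$.
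\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
For $M>0$ let $\Lambda_M=(-M)\vee(\Lambda\wedge M)$, and define
\[
I_M=\int e^{\Lambda_M}d\nu,\qquad d\nu_M=I_M^{-1}e^{\Lambda_M}d\nu .
\]
By the Holley--Stroock perturbation lemma \cite{BGL}, $\nu_M$ satisfies the logarithmic Sobolev inequality with $e^{2M}$ times the Gaussian constant. Thus
\[
\KL(\mu_1\|\nu_M)\le\frac{e^{2M}}2\int\|\xi-\nabla\Lambda_M\|^2d\mu_1 .
\]
Let $\zeta\sim N(0,v^2)$. We use Lemmas \ref{gradient} and \ref{clt}, and the convergence $\|\nabla\Lambda\|^2\to4v^2$ in $L^1(\mu_1)$. They give
\[
\limsup_{n\to\infty}\KL(\mu_1\|\nu_M)\le2v^2e^{2M}P(|\zeta+v^2|\ge M),
\]
and the right side tends to zero as $M\to\infty$.

In what follows, let $n\to\infty$ first and then $M\to\infty$. The total variation and Hellinger distances between $\mu$ and $\nu_M$ tend to zero. By Lemma \ref{clt},
\[
\|\nu_M-\nu\|_{\TV}\to\E|e^{\zeta-v^2/2}-1|=4\Phi(v/2)-2,\qquad
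H^2(\nu_M,\nu)\to1-\E e^{\zeta/2-v^2/4}=1-e^{-v^2/8}.
\]
The triangle inequality gives the first two limits.

For the third, $\int\Lambda_M\,d\mu_1-\log I_M\to v^2-v^2/2$, and the same holds with $\mu$ in place of $\mu_1$. The identity
\[
\KL(\mu_1\|\nu)=\KL(\mu_1\|\nu_M)+\int\Lambda_M\,d\mu_1-\log I_M
\]
and Lemma \ref{bad} give $\limsup\KL(\mu\|\nu)\le v^2/2$. The variational inequality $\KL(\mu\|\nu)\ge\int\Lambda_M\,d\mu-\log I_M$ gives the matching lower bound.

The statement on entries follows from \eqref{sexact} and Lemma \ref{four}, since $k/n^2\le\Delta/n\to0$.
\end{proof}

\section{Appendix}\label{s4}

Here we prove Lemma \ref{bad}. The exceptional event has exponentially small probability, so bounds by powers of $n$ will be enough.

\begin{lem}\label{logdet}
Under \eqref{regular}, $\|\log\det\tau\|_2\le n^C$.
\end{lem}

\begin{proof}
Work on one component of $O(n)$. It meets $\Omega$ by Lemma \ref{tau}, so the maximum $M_0$ of $\det\tau$ on it lies in $[2^{-k},4^k]$.

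We use Hurwitz's parametrization; see \cite{DFo}. Up to a fixed reflection, $\Gamma$ is a product of $p=\binom n2$ plane rotations with independent angles $\omega_1,\dots,\omega_p$. Each angle is uniform on $[0,2\pi)$ or has density proportional to $\sin^j$ on $[0,\pi]$ for some $j<n$. All these densities are at most $Cn$. By \eqref{taudef}, $\det\tau$ is a trigonometric polynomial of degree at most $2k$ in each angle.

Let $q\ne0$ be a trigonometric polynomial of degree at most $2k$ in one variable. Then $|q(\omega)|$ is a constant times a product of at most $4k$ factors $|e^{{\rm i}\omega}-z|$, and
\[
(1+|z|)\,\big|\sin\tfrac12(\omega-\arg z)\big|\le|e^{{\rm i}\omega}-z|\le1+|z| .
\]
Since $\log|\sin|$ is square integrable,
\begin{equation}\label{remez}
\big\|\log\big(\max|q|/|q(\omega_i)|\big)\big\|_2\le Ck\sqrt n .
\end{equation}
Let $M_i$ be the maximum of $\det\tau$ when $\omega_1,\dots,\omega_i$ are held fixed and the later angles range over $\R$. Condition on $\omega_1,\dots,\omega_{i-1}$, and freeze the angles after the $i$th at a point where $M_{i-1}$ is attained. The resulting polynomial $q$ in the $i$th angle has $\max|q|=M_{i-1}$ and $|q(\omega_i)|\le M_i\le M_{i-1}$. So \eqref{remez} bounds $\|\log(M_{i-1}/M_i)\|_2$. Sum over $i$ and note that $M_p=\det\tau$.
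\end{proof}

\begin{proof}[Proof of Lemma \ref{bad}]
By Lemma \ref{logdet}, the map $\Gamma\mapsto Y$ is a submersion almost everywhere, so $\mu$ has a density. Put $\epsilon=\E(1-\chi)\le e^{-cn}$. We may assume $\epsilon>0$. Let $\E_2$ be the expectation under the measure with density $(1-\chi)/\epsilon$, and let $\mu_2$ be the corresponding law of $Y$, with Lebesgue density $f_2$. Then $\mu=(1-\epsilon)\mu_1+\epsilon\mu_2$. By convexity of relative entropy and the bound $\|Y\|\le n$,
\begin{equation}\label{convex}
\KL(\mu\|\nu)\le\KL(\mu_1\|\nu)+\epsilon\,\E_2\log f_2(Y)+C\epsilon n^2 .
\end{equation}

To bound the middle term we test $\tau$ against the Hessian of a transport potential, a device used by Serre \cite{Se}. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{V}, there is a convex $\varphi:\R^k\to\R$ whose gradient takes values in $[0,1]^k$ and sends $\mu_2$ to the uniform law on this cube. Moreover, $f_2=\det\nabla^2\varphi$ holds $\mu_2$-almost everywhere, where the Hessian is taken in the sense of Alexandrov.

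Let $\psi$ be a mollification of $\varphi$. Since $L(\psi(Y))=\la Y,\nabla\psi(Y)\ra-\tr(\tau\nabla^2\psi(Y))$, integration by parts gives
\[
\E\big[(1-\chi)\tr(\tau\nabla^2\psi(Y))\big]=\E\big[(1-\chi)\la Y,\nabla\psi(Y)\ra\big]+\E\la\partial\chi,J\nabla\psi(Y)\ra\le n^C .
\]
Here we used \eqref{cut} and $\|\nabla\psi\|\le\sqrt k$. The Hessians of the mollifications are positive semidefinite and converge almost everywhere to $\nabla^2\varphi$. By Fatou's lemma, $F=\tr(\tau\nabla^2\varphi(Y))$ satisfies $\E_2F\le n^C/\epsilon$.

The arithmetic--geometric mean inequality gives $f_2(Y)\det\tau\le(F/k)^k$. By Jensen's inequality, the Cauchy--Schwarz inequality and Lemma \ref{logdet},
\[
\epsilon\,\E_2\log f_2(Y)\le\epsilon k\log\Big(1+\frac{n^C}\epsilon\Big)+\sqrt\epsilon\,\|\log\det\tau\|_2\le n^C\sqrt\epsilon .
\]
Substituting this into \eqref{convex} completes the proof.
\end{proof}

\end{document}
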